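\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A Short Proof that Robust Probabilistic Bisimilarity Implies Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Robust Probabilistic Bisimilarity Implies Continuity}
\institute{}
\maketitle

\begin{abstract}
The probabilistic bisimilarity distance between two states of a labelled Markov chain can jump when the transition probabilities change slightly. Fatmi, Kiefer, Parker and van Breugel proved that it cannot do so if the states are robustly probabilistically bisimilar. We give a short proof of their theorem. An upper bound on the perturbed distances is written down explicitly, in terms of the time that two coupled copies of the unperturbed chain need to meet, and is checked directly against the fixed point definition of the distance. The bound also yields a linear rate of convergence, and it is attained in a chain with three states.
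\end{abstract}

\section{Introduction}

Probabilistic bisimilarity, due to Larsen and Skou~\cite{LS89}, expresses that two states of a labelled Markov chain behave in the same way. Desharnais et al.~\cite{DGJP99} refined it to the \emph{probabilistic bisimilarity distance}, which takes values in $[0,1]$ and vanishes exactly on the bisimilar pairs. Van Breugel and Worrell~\cite{BW01} described this distance as a fixed point. Jaeger et al.~\cite{JMLM14} observed that it need not depend continuously on the transition probabilities, which matters whenever these are only estimates. The next two examples are adapted from \cite{FKPB25,JMLM14}.

\begin{example}
\label{example:jump}
Take three absorbing states: $a$ and $b$ labelled \emph{heads}, and $z$ labelled \emph{tails}. The distance between $a$ and $b$ is $0$. Now let $b$ move to $z$ with probability $\varepsilon > 0$. Then $b$ almost surely shows \emph{tails} at some point, while $a$ never does. The distance becomes $1$, however small $\varepsilon$ is.
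\end{example}

\begin{example}
\label{example:coins}
Keep the states and labels, but let each of $a$ and $b$ stay where it is with probability $\frac12$ and move to the absorbing state $z$ otherwise. Again $a$ and $b$ have distance $0$. This time, runs from $a$ and $b$ that use the same coin tosses almost surely meet in $z$, and the distance stays small under every small perturbation.
\end{example}

Fatmi, Kiefer, Parker and van Breugel~\cite{FKPB25} call two states \emph{robustly bisimilar} if, as in Example~\ref{example:coins}, runs from them can be coupled so that they almost surely meet without first showing different labels. Their main result \cite[Theorem~2]{FKPB25} is that the distance between such states is continuous under all perturbations, including those that create transitions. In a sequel~\cite{FKPB26}, they recall this theorem, prove its converse for bisimilar states, and characterize continuity for arbitrary pairs. We have not examined the proof of that more general characterization; our comparison is with the arguments given in~\cite{FKPB25} for the theorem itself.

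The formal proof in the full version of~\cite{FKPB25} has three main steps.
\begin{enumerate}
\item Couplings are shown to be stable under changes of their marginals, by means of the North-West corner method, a gluing construction and a case analysis. This gives perturbed Markov chains on pairs of states that converge to the unperturbed one.
\item The reachability probabilities of these chains are shown to converge. This is an induction over communication classes, which uses a spectral radius bound for irreducible matrices and estimates of matrix norms.
\item The reachability probabilities are related to the distances by a theorem of Chen et al.~\cite{CBW12}.
\end{enumerate}
The same paper outlines an alternative to the second step: cut off the paths at a finite horizon, and note that each path keeps most of its probability. That outline is the closest precursor of our argument. It still relies on the first and third steps.

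In this paper, we prove the theorem without any of the three steps. We measure a perturbation from one side only. For each $\lambda \in (0,1)$, every transition function $\sigma$ close enough to the given one, $\tau$, satisfies $\sigma \geq \lambda\tau$. For such $\sigma$ we show that the distance $\delta_\sigma$ obeys
\[
\delta_\sigma(s,t) \leq 1 - \mathbb{E}\bigl[\lambda^T\bigr],
\]
where $T$ is the time at which coupled runs of the \emph{unperturbed} chain from $s$ and $t$ meet. If $T$ is almost surely finite, then the right-hand side tends to $0$ as $\lambda$ tends to $1$, and the theorem follows. The only result we cite in the proof is the Knaster--Tarski theorem, which is already needed to define the distance.

The ingredients are classical. Bounding a distance through a meeting time is the coupling method~\cite{L92}, and splitting a common part off transition probabilities goes back to Doeblin and is familiar from Nummelin's work~\cite{N78}. Moulos~\cite{M20} studies couplings of minimal expected meeting time through a fixed point equation. Bounding a least fixed point by a pre-fixed point is standard, and is used in~\cite{FKPB25} to prove lower semi-continuity. Our contribution is the observation that the right-hand side above is a pre-fixed point for all $\sigma \geq \lambda\tau$ at once.

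Sections~\ref{section:chains} and~\ref{section:distances} collect the definitions. Section~\ref{section:robust} contains the whole proof. Section~\ref{section:rate} derives a rate of convergence as a by-product, and Section~\ref{section:conclusion} concludes.

\section{Labelled Markov Chains and Couplings}
\label{section:chains}

We write $\D(X)$ for the set of probability distributions on a finite set $X$. For $\mu \in \D(X)$ and $f : X \to [0,1]$, let $\mu \cdot f = \sum_{x \in X} \mu(x) f(x)$. Inequalities between functions are meant pointwise.

A \emph{labelled Markov chain} $\langle S, L, \tau, \ell \rangle$ has a finite set $S$ of states, a finite set $L$ of labels, a transition function $\tau : S \to \D(S)$ and a labelling $\ell : S \to L$. One such chain is fixed throughout. A perturbation replaces $\tau$ with another transition function $\sigma : S \to \D(S)$, with no restriction on which transitions have positive probability. As in~\cite{FKPB25}, convergence of transition functions refers to
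\[
\| \sigma - \tau \| = \max_{u, x \in S} | \sigma(u)(x) - \tau(u)(x) |.
\]

A \emph{coupling} of $\mu, \nu \in \D(S)$ is a distribution on $S \times S$ with first marginal $\mu$ and second marginal $\nu$. The set of these is denoted by $\Omega(\mu,\nu)$. It always contains the \emph{product coupling}, given by $(\mu \otimes \nu)(x,y) = \mu(x)\nu(y)$. The set $\Omega(\mu,\mu)$ also contains the \emph{diagonal coupling}, which puts mass $\mu(x)$ on $(x,x)$ for each $x \in S$.

\section{Probabilistic Bisimilarity Distances}
\label{section:distances}

\begin{definition}
For $\sigma : S \to \D(S)$ and $d : S \times S \to [0,1]$, let
\[
\Delta_\sigma(d)(u,v) =
\begin{cases}
1 & \text{if } \ell(u) \neq \ell(v),\\
\displaystyle \inf_{\omega \in \Omega(\sigma(u),\sigma(v))} \omega \cdot d \quad & \text{otherwise.}
\end{cases}
\]
The least fixed point of $\Delta_\sigma$ is called the \emph{probabilistic bisimilarity distance} and is written $\delta_\sigma$.
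\end{definition}

The Knaster--Tarski theorem~\cite{T55} says that a monotone map $F$ from a complete lattice to itself has a least fixed point, and that this lies below every \emph{pre-fixed point}, that is, every $d$ with $F(d) \leq d$. The functions $S \times S \to [0,1]$ form a complete lattice, on which $\Delta_\sigma$ is monotone. Hence, $\delta_\sigma$ exists, and for all $d : S \times S \to [0,1]$,
\begin{equation}
\label{equation:tarski}
\Delta_\sigma(d) \leq d \quad\text{implies}\quad \delta_\sigma \leq d.
\end{equation}

\section{Robust Probabilistic Bisimilarity}
\label{section:robust}

\begin{definition}[\cite{FKPB25}]
A \emph{policy} for $\tau$ is a function $P : S \times S \to \D(S \times S)$ such that $P(u,v) \in \Omega(\tau(u),\tau(v))$ if $\ell(u) = \ell(v)$, and $P(u,v)$ is the point mass at $(u,v)$ otherwise. States $s$ and $t$ are \emph{robustly (probabilistically) bisimilar}, written $s \simeq t$, if for some policy $P$ the Markov chain $\langle S \times S, P \rangle$ started in $(s,t)$ almost surely reaches the diagonal $S^2_\Delta = \{\, (x,x) \mid x \in S \,\}$.
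\end{definition}

Given a policy $P$ for $\tau$, let $p_k(u,v)$ be the probability that $\langle S \times S, P \rangle$, started in $(u,v)$, first visits $S^2_\Delta$ after exactly $k$ steps. For $\lambda \in (0,1)$, define $g_\lambda : S \times S \to [0,1]$ by
\[
g_\lambda(u,v) = \sum_{k \geq 0} \lambda^k \, p_k(u,v).
\]
This is the quantity $\mathbb{E}[\lambda^T]$ of the introduction. It equals $1$ on the diagonal. It equals $0$ on pairs with different labels, since these are absorbing. If $u \neq v$, then $p_0(u,v) = 0$ and, by conditioning on the first step, $p_{k+1}(u,v) = P(u,v) \cdot p_k$. Therefore,
\begin{equation}
\label{equation:step}
g_\lambda(u,v) = \lambda \, P(u,v) \cdot g_\lambda \qquad \text{whenever } u \neq v.
\end{equation}

The intuition for the next lemma is as follows. If $\sigma \geq \lambda\tau$, then a step of $\sigma$ can be made by tossing a coin: with probability $\lambda$ follow $\tau$, and otherwise do something else. Let two runs share the coin and use $P$ while it tells them to follow $\tau$. With probability $g_\lambda$ they meet before the coin first fails, and from then on they can stay together.

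\begin{lemma}
\label{lemma:bound}
Let $P$ be a policy for $\tau$ and $\lambda \in (0,1)$. For all $\sigma : S \to \D(S)$ with $\sigma \geq \lambda\tau$, we have $\delta_\sigma \leq 1 - g_\lambda$.
\end{lemma}

\begin{proof}
Since $\sigma \geq \lambda\tau$, the function $\rho = (\sigma - \lambda\tau)/(1-\lambda)$ is a transition function, and $\sigma = \lambda\tau + (1-\lambda)\rho$. Let $d = 1 - g_\lambda$. By~(\ref{equation:tarski}), it is enough to check that $\Delta_\sigma(d)(u,v) \leq d(u,v)$ for all $u, v \in S$. There are three cases.
\begin{itemize}
\item If $\ell(u) \neq \ell(v)$, then both sides equal $1$.
\item If $u = v$, then the diagonal coupling shows that $\Delta_\sigma(d)(u,u) = 0$, because $d$ vanishes on $S^2_\Delta$.
\item Otherwise, let
\[
\omega = \lambda \, P(u,v) + (1-\lambda) \, \rho(u) \otimes \rho(v).
\]
Its marginals are $\lambda\tau(u) + (1-\lambda)\rho(u) = \sigma(u)$ and, likewise, $\sigma(v)$. Hence,
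\begin{align*}
\Delta_\sigma(d)(u,v)
& \leq 1 - \omega \cdot g_\lambda
&& [\,\omega \in \Omega(\sigma(u),\sigma(v))\,]\\
& \leq 1 - \lambda \, P(u,v) \cdot g_\lambda
&& [\,\omega \geq \lambda P(u,v) \text{ and } g_\lambda \geq 0\,]\\
& = d(u,v)
&& [\,\text{by (\ref{equation:step})}\,].
\end{align*}
\end{itemize}
\qed
\end{proof}

\begin{theorem}[{\cite[Theorem~2]{FKPB25}}]
\label{theorem:continuous}
Let $s, t \in S$ with $s \simeq t$. Then every sequence $(\tau_n)_n$ of transition functions that converges to $\tau$ satisfies
\[
\lim_n \delta_{\tau_n}(s,t) = 0 = \delta_\tau(s,t).
\]
In particular, the function $\sigma \mapsto \delta_\sigma(s,t)$ is continuous at $\tau$.
\end{theorem}

\begin{proof}
Choose a policy $P$ that witnesses $s \simeq t$, so that $\sum_k p_k(s,t) = 1$. Let $\lambda \in (0,1)$. The inequality $\tau_n(u)(x) \geq \lambda\,\tau(u)(x)$ holds for all $n$ if $\tau(u)(x) = 0$, and for all large $n$ if $\tau(u)(x) > 0$. As $S$ is finite, $\tau_n \geq \lambda\tau$ for all large $n$. By Lemma~\ref{lemma:bound},
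\[
\limsup_n \delta_{\tau_n}(s,t) \leq 1 - \sum_{k \geq 0} \lambda^k \, p_k(s,t).
\]
As $\lambda$ increases to $1$, the sum increases to $\sum_k p_k(s,t) = 1$. Since distances are nonnegative, $\lim_n \delta_{\tau_n}(s,t) = 0$. Applying this to the constant sequence $\tau_n = \tau$ gives $\delta_\tau(s,t) = 0$.
\qed
\end{proof}

\section{Rate of Convergence}
\label{section:rate}

Lemma~\ref{lemma:bound} also tells us how fast the distance tends to zero. Let $\tau_{\min}$ denote the smallest positive transition probability of $\tau$.

\begin{corollary}
\label{corollary:rate}
Let $P$ be a policy that witnesses $s \simeq t$, and let $m = \sum_k k \, p_k(s,t)$ be its expected meeting time from $(s,t)$. Then $m$ is finite, and for all $\varepsilon \in (0,\tau_{\min})$ and $\sigma : S \to \D(S)$ with $\| \sigma - \tau \| \leq \varepsilon$,
\[
\delta_\sigma(s,t) \leq \frac{m}{\tau_{\min}} \, \varepsilon.
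\]
\end{corollary}

\begin{proof}
Let $N = |S|^2$. Each pair that can be visited from $(s,t)$ before the diagonal is reached has a path to the diagonal of length at most $N$. Thus, for some $q > 0$, the probability of avoiding the diagonal for $jN$ steps is at most $(1-q)^j$ for all $j$. Hence, $m$ is finite.

Let $\lambda = 1 - \varepsilon/\tau_{\min}$. If $\tau(u)(x) > 0$, then $\sigma(u)(x) \geq \tau(u)(x) - \varepsilon \geq \lambda\,\tau(u)(x)$. Therefore, $\sigma \geq \lambda\tau$. By Lemma~\ref{lemma:bound} and the inequality $1 - \lambda^k \leq k(1-\lambda)$,
\[
\delta_\sigma(s,t) \leq \sum_{k \geq 0} (1 - \lambda^k) \, p_k(s,t) \leq (1-\lambda)\, m = \frac{m}{\tau_{\min}} \, \varepsilon.
\]
\qed
\end{proof}

\begin{example}
Return to Example~\ref{example:coins}, and take a policy for which $P(a,b)$ puts mass $\frac12$ on each of $(a,b)$ and $(z,z)$. Then $p_k(a,b) = 2^{-k}$ for $k \geq 1$, so $g_\lambda(a,b) = \frac{\lambda}{2-\lambda}$ and $m = 2$. For $\varepsilon \in (0,\frac12)$, let $\sigma$ change the probabilities of moving from $a$ and $b$ to $z$ into $\frac12 - \varepsilon$ and $\frac12 + \varepsilon$, respectively, with the self-loops adjusted accordingly. Lemma~\ref{lemma:bound}, with $\lambda = 1 - 2\varepsilon$, bounds $x = \delta_\sigma(a,b)$ by $\frac{4\varepsilon}{1+2\varepsilon}$.

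This is the exact value. A coupling of $\sigma(a)$ and $\sigma(b)$ with mass $c$ on $(z,b)$ has mass $2\varepsilon + c$ on $(a,z)$ and mass $\frac12 - \varepsilon - c$ on each of $(a,b)$ and $(z,z)$. Its cost $2\varepsilon + 2c + (\frac12 - \varepsilon - c)\,x$ is least for $c = 0$. Hence, $x = 2\varepsilon + (\frac12 - \varepsilon)\,x$, that is, $x = \frac{4\varepsilon}{1+2\varepsilon}$. Corollary~\ref{corollary:rate} gives $x \leq 4\varepsilon$, so its bound cannot be improved by a constant factor in general.
\end{example}

\section{Conclusions and Future Work}
\label{section:conclusion}

We have derived the continuity theorem of~\cite{FKPB25} from a single explicit pre-fixed point, built from the generating function of the meeting time. New transitions need no separate treatment, because the condition $\sigma \geq \lambda\tau$ only limits how much probability the existing transitions lose.

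The constant in Corollary~\ref{corollary:rate} depends on the policy. The algorithm of~\cite{FKPB25} finds the robustly bisimilar pairs, and it would be useful to compute policies with small expected meeting times alongside them, for instance with the methods of~\cite{M20}. Each merged pair of states would then come with an error bound. Whether such bounds are small enough to be informative on standard benchmarks remains to be seen.

\end{document}
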